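\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{$s$--$t$}

\title{Minimum $s$--$t$ Cuts from $\tilde O(\sqrt n)$ Matrix-Vector Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider computing an exact minimum \st{} cut in an unknown simple graph on $n$ vertices. The graph is accessed either through products of its adjacency matrix with Boolean vectors or through quantum cut queries. In both models, a \emph{global} minimum cut can be found with $\tilde O(\sqrt n)$ queries. For the \st{} problem, we know of no previous bound better than the $\tilde O(n)$ queries that suffice to learn the whole graph.

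We give an algorithm that makes $\tilde O(\sqrt n)$ queries in either model. It returns the minimum cut value, the family of all minimum \st{} cuts, and the edges crossing each of them. We prove that this bound is optimal, up to logarithmic factors, both for listing the edges of one minimum cut and for describing all minimum cuts. Since classical algorithms need $\Omega(n/\log n)$ cut queries even for the value, we obtain a nearly quadratic quantum speedup.

The algorithm extends to sets of terminals and to arbitrary integer vertex costs. For example, a minimum cut of size $f$ between two given vertex sets can be found with $\tilde O(\sqrt{n+f})$ queries.
\end{abstract}

\section{Introduction}
How much of a graph must we see to find its bottleneck? The question has been studied for a range of oracles that return aggregate information about an unknown simple graph $G=(V,E)$ with $n$ vertices and adjacency matrix $\mathbf A$. Two of the most natural are
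\[
\mathbf x\in\{0,1\}^V\ \to\ \mathbf A\mathbf x
\qquad\text{and}\qquad
S\subseteq V\ \to\ |\{uv\in E: u\in S,\ v\notin S\}|.
\]
The first is a \emph{matrix-vector product}, or matvec \cite{SWYZ19,AL21,AEG22}. Some limit on the precision of $\mathbf x$ is needed, since one product with $(1,2,4,\ldots)$ reveals $\mathbf A$. The second is a \emph{cut query} \cite{RSW18}, the evaluation oracle for a basic submodular function. The two are closely related: a quantum algorithm can use $O(\log n)$ cut queries to obtain the entries of $\mathbf A\mathbf x$ outside the support of $\mathbf x$ \cite{LSZ21,AL21}.

\subsection{Minimum Cuts}
Lee, Santha, and Zhang \cite{LSZ21} showed that polylogarithmically many quantum cut queries decide connectivity, and asked for the complexity of minimum cut. Apers et al.\ \cite{AEG22} then found a global minimum cut of a simple graph with $\tilde O(\sqrt n)$ matvecs or quantum cut queries.\footnote{The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n$. As usual in these models, computation between queries is free. Our algorithms, as written, take exponential time.} We study the version with terminals.

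\begin{problem}\label{prob:main}
Given $s,t\in V$, find a set $S$ with $s\in S$ and $t\notin S$ that is crossed by as few edges as possible, and list those edges.
\end{problem}

The method of \cite{AEG22} contracts a random edge at almost every vertex. This is safe because a global minimum cut is no larger than the minimum degree. A minimum \st{} cut has no such bound. It can contain $\Omega(n)$ edges while most degrees are about $\sqrt n$, and then the contraction almost surely destroys it. To our knowledge, the best published bound for Problem~\ref{prob:main} in either model is the trivial $\tilde O(n)$, even if only the value is required. This leaves the question:

\begin{center}\emph{Can a minimum \st{} cut be found with as few queries as a global minimum cut?}\end{center}

\subsection{Our Contributions}

\noindent\textbf{Upper Bound.} We match the best bound known for the global problem. In Section~\ref{sec:upper} we prove:

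\begin{theorem}[Minimum \st{} Cut]\label{thm:main}
There is a randomized algorithm that, for any simple graph on $n$ vertices, makes $O(\sqrt n\log^7 n)$ matvec queries in $O(\log^2 n)$ adaptive rounds. With probability at least $1-e^{-\sqrt n}$, it returns the minimum \st{} cut value, all minimum \st{} cuts, and the edges crossing each of them.
\end{theorem}

The algorithm reads $\mathbf A\mathbf x$ only outside the support of $\mathbf x$. It therefore works equally well with the Laplacian in place of $\mathbf A$, and it can be run with quantum cut queries (see Appendix~\ref{app:cut}).

\begin{corollary}[Quantum Cut Queries]\label{cor:quantum}
The output of Theorem~\ref{thm:main} can be computed, with the same success probability, using $O(\sqrt n\log^8 n)$ quantum cut queries.
\end{corollary}

Classical algorithms need $\Omega(n/\log n)$ cut queries just to compute the value, so this is a nearly quadratic speedup.

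Our algorithm never finds a flow. It uses $\tilde O(\sqrt n)$ matvecs to estimate every small cut, and picks a \emph{representative} graph that agrees with the answers. It then computes, offline, which edges of the representative form the bottleneck. The representative may have few edges in common with $G$. Nevertheless, its bottleneck can be described by a rule on vertices, and we show that the same rule selects edges of $G$ that are both useful and cheap to learn. After $O(\log n)$ repetitions, every edge of every minimum cut is known.

\smallskip\noindent\textbf{Lower Bound.} In Section~\ref{sec:lower}, a counting argument shows that these bounds are tight up to logarithmic factors.

\begin{theorem}[Lower Bound]\label{thm:lower}
Solving Problem~\ref{prob:main} with probability $2/3$ requires $\Omega(\sqrt n/\log n)$ matvec queries, or $\Omega(\sqrt n)$ quantum cut queries. The same bounds hold for describing all minimum \st{} cuts as vertex sets, without listing any edges.
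\end{theorem}

The complexity of both tasks is thus $\tilde\Theta(\sqrt n)$ in both models. Theorem~\ref{thm:lower} does \emph{not} apply to algorithms that return only the value or one vertex set. For those tasks we prove only the upper bound.

\smallskip\noindent\textbf{Beyond Two Terminals.} Our method minimizes the cut function plus any known linear function. In Section~\ref{sec:general} we prove:

\begin{theorem}[Cuts with Vertex Costs]\label{thm:general}
Given $a\in\Z^V$, let $\OPT$ be the minimum over $S\subseteq V$ of $\sum_{v\in S}a_v$ plus the number of edges crossing $S$. Let $f=\OPT-\sum_v\min(a_v,0)$. With probability at least $1-e^{-\sqrt n}$, all minimizers and their crossing edges can be found using $\tilde O(\sqrt{n+f})$ matvec or quantum cut queries, without knowing $f$. In particular, this bound holds for finding the minimum cuts between two disjoint vertex sets, where $f$ is the size of those cuts.
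\end{theorem}

\subsection{Additional Related Work}

\noindent\textbf{Cut Queries.} Rubinstein, Schramm, and Weinberg \cite{RSW18} found a minimum \st{} cut with $\tilde O(n^{5/3})$ classical cut queries. This was matched deterministically \cite{ASW25}, and then improved to $\tilde O(n^{8/5})$ \cite{JNS25} and to $\tilde O(n^{3/2})$ \cite{KK25,Det26}. A matvec can be simulated by $O(n)$ cut queries, but it is far less flexible than $O(n)$ arbitrary ones, so these results do not give Theorem~\ref{thm:main}. Quantum algorithms for \st{} cuts have also been studied with adjacency list and adjacency matrix access \cite{AAL21}.

\smallskip\noindent\textbf{Learning from Matvecs.} A graph with $m$ edges can be learned with $\tilde O(\sqrt m)$ queries in our models \cite{LSZ21}. We use the sharper, known principle that the cost is governed by degeneracy \cite{BMN11,MR26}. Amsel et al.\ \cite{AAC25} let a representative that agrees with an earlier sketch stand in for an unknown matrix. We use this technique for graphs, with a different analysis.

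\smallskip\noindent\textbf{Structure of Cuts and Flows.} Small cuts in simple graphs nearly respect a partition into few expanders \cite{KT19,AKT22}. Our clustering is a variant of the well-linked decomposition \cite{CKS05}. The link between layerings and the sparsity of flows is classical \cite{KL98}, as is the use of edge lengths $0$ and $1$ \cite{GR98}. Lee \cite{Lee26} uses minimum-cost flow potentials to certify a flow in every graph consistent with a few cut queries. His potentials are chosen with full knowledge of $G$, while ours must be computed without it.

\subsection{Notation}
For an edge set $H$ and $S\subseteq V$, let $H(S)$ be the number of edges of $H$ with exactly one endpoint in $S$. For $a\in\Z^V$, write $a(S)=\sum_{v\in S}a_v$ and $a_{\min}=\min_S a(S)$. Assume $n\ge2$ and let $L=\lceil\log_2 n\rceil+1$. Give the vertices distinct $L$-bit names. A \emph{half} is the set of vertices with a given value in a given bit. There are $2L$ halves, and for all $u\ne v$ some half contains $u$ but not $v$.

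A \emph{product} on $W\subseteq V$ returns, for each $v\notin W$, the number of neighbors of $v$ in $W$. It costs one matvec. Our algorithm maintains a set $K\subseteq E$ of \emph{known} edges, and we call $U=E\setminus K$ the \emph{unknown} edges. By subtracting the contribution of $K$, we can apply products to $U$.

\section{Minimum Cuts from Matrix-Vector Products}\label{sec:upper}
Throughout this section we minimize
\[
g(S)=a(S)+E(S),\qquad \OPT=\min_{S\subseteq V}g(S),
\]
for a known $a\in\Z^V$. Section~\ref{sec:tools} collects tools for learning edges, and Section~\ref{sec:algorithm} gives the algorithm. It takes as input an upper bound $F$ on $\OPT-a_{\min}$. For \st{} cuts $F=n$ will do, and Section~\ref{sec:general} removes the assumption in general.

\subsection{Learning Sparse Subgraphs}\label{sec:tools}

\noindent\textbf{The standard approach.} Algorithms for exact \st{} cuts typically learn a subgraph that carries a maximum flow or preserves the minimum cuts. Such a subgraph can have $n^{3/2}$ edges, so counting edges suggests a cost of $n^{3/4}$ products. There is a further difficulty. A product asks all vertices about the \emph{same} set $W$, so it is not clear how to ask each vertex about the particular edges that a flow would use. We will only learn subgraphs that are both sparse and cut out by vertex sets. The first two facts are standard \cite{LSZ21,BMN11,MR26}.

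\begin{fact}[Sparse Recovery]\label{fact:sparse}
Let $A,W\subseteq V$ be disjoint and let $d\ge1$ be an integer. With $O(d\log n)$ non-adaptive products, we can count the unknown edges from each $v\in A$ to $W$, and identify them whenever there are at most $d$.
\end{fact}
\begin{proof}
A product on $W$ gives the counts. Fewer than $(n+1)^{2d}$ nonempty subsets of $W$ have size at most $2d$, and each meets a random subset of $W$ in an odd number of elements with probability $1/2$. Hence there is a fixed list of $\lceil 2d\log_2(n+1)\rceil$ subsets of $W$ such that each of these small sets has odd intersection with one of them. Products on this list distinguish any two neighborhoods of size at most $d$.
\end{proof}

\begin{fact}[Peeling]\label{fact:peel}
Let $A,W$ be disjoint and let $d\ge1$ be an integer. Suppose that, for all $m$, every set of $m$ vertices spans at most $dm$ unknown edges between $A$ and $W$. Then these edges can be learned with $O(d\log^2 n)$ products in $O(\log n)$ rounds.
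\end{fact}
\begin{proof}
Apply Fact~\ref{fact:sparse} with parameter $4d$ in both directions, and delete the vertices whose edges were identified. At least half of the vertices are deleted. Repeat on those that remain.
\end{proof}

\begin{claim}[Sampling]\label{clm:sample}
For any integer $k\ge1$, using $O(k\log^3 n)$ non-adaptive products we can learn $B\subseteq U$ with the following guarantee. With probability at least $1-2nLe^{-k/4}$, every vertex either has at least $k$ edges in $B$ or has all of its unknown edges in $B$.
\end{claim}
\begin{proof}
For each half $W$ and each $j\in\{0,\ldots,L\}$, sample the vertices of $W$ independently with probability $2^{-j}$. Apply Fact~\ref{fact:sparse} to $V\setminus W$ and the sample, with $d=8k$. Let $B$ contain all edges identified.

Fix $v$ and one of the $L$ halves $W$ not containing $v$, and suppose $v$ has $\mu$ unknown edges to $W$. If $\mu\le8k$, they are all found when $j=0$. Otherwise $2k<2^{-j}\mu\le4k$ for some $j$. By Chernoff bounds, between $k$ and $8k$ of these edges then go to the sample, except with probability $2e^{-k/4}$. A union bound completes the proof, since each neighbor of $v$ lies in some such $W$.
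\end{proof}

For a labeling $y\in\Z^V$, define the \emph{level sets} $T_j=\{v:y_v\ge j\}$ for $j\in\Z$. For an edge set $H$, let $H_y=\{uv\in H:y_u\ne y_v\}$.

\begin{claim}[Edges Between Layers]\label{clm:layers}
Let $y$ be known and let $q\ge1$ be an integer. If $U(T_j)\le q^2$ for all $j$, then $U_y$ can be learned with $O(q\log^3 n)$ products in $O(\log n)$ rounds.
\end{claim}
\begin{proof}
Sort any $m$ vertices by label and cut the list into consecutive blocks of size $q$, with the last possibly smaller. At most $mq/2$ edges lie inside blocks. Consider a block boundary that follows a vertex with label $j$. An edge of $U_y$ passing over it has labels $y_u\le j\le y_v$ with $y_u<y_v$, so it crosses $T_j$ or $T_{j+1}$. There are at most $2q^2$ such edges and fewer than $m/q$ boundaries. The $m$ vertices therefore span at most $3qm$ edges of $U_y$.

Now give the distinct labels distinct $L$-bit codes. Each bit splits $V$ into two sets, and all unknown edges between them lie in $U_y$. Apply Fact~\ref{fact:peel} to these $L$ splits in parallel. Every edge of $U_y$ crosses one of them.
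\end{proof}

\subsection{Finding the Bottleneck with a Representative Graph}\label{sec:algorithm}

\subsubsection{Proof Overview}
For this overview, take $F=n$ and ignore logarithmic factors.

\paragraph{Measuring progress.}
We count each known edge in full, and each unknown edge with a weight $c\le1/2$. The invariant is that this discounted objective is at least $\OPT-\Delta$ on every set. It holds initially with $c=0$ and $\Delta=n$. Once $\Delta<1/2$, no unknown edge can cross a minimizer. Each phase raises $c$ by a small amount $\eta$ and shrinks $\Delta$ by a constant factor. Raising $c$ already takes care of the cuts with more than $\Delta/\eta$ unknown edges. For the remaining \emph{small} cuts, we must learn edges.

\paragraph{Estimating small cuts.}
We sample about $\sqrt n$ edges per vertex, and use them to split $V$ into about $\sqrt n$ clusters that are expensive to cut. A small cut agrees with a union of clusters except on about $\Delta/\sqrt n$ vertices. One product per cluster gives the number of neighbors of every vertex in every other cluster. If two graphs share these numbers, their difference has zero row and column sums on the block between any two clusters. Its contribution to a cut is then only \emph{quadratic} in the number of exceptional vertices. This makes the error a small fraction of $\Delta$.

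\paragraph{Choosing what to learn.}
We pick a representative $U'$ that shares these numbers with $U$. In the representative, imagine routing a maximum flow while paying for any use of an edge of $U'$ beyond a $c+\eta$ fraction of its capacity. The dual solution is a labeling $y$. Its level sets are small cuts, so the edges between layers can be learned. In the representative, learning them would close the entire gap.

\paragraph{Returning to the true graph.}
The labeling depends on $U'$ and need not be constant on clusters, so the edges of $U$ between layers may be of little use. We fix this by also learning all edges at \emph{displaced} vertices, whose labels differ from the median label of their cluster. A constant fraction of all vertices may be displaced. However, each layer contains only about $\sqrt n$ of them, so the layers can be handled simultaneously. Up to a factor of two, the enlarged rule is a sum of terms to which the row and column cancellation applies. We therefore keep about half of the progress that the representative predicts.

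\subsubsection{Formal Analysis}
Fix an integer $F$ with $n\le F\le n^2$. Let $P=O(\log n)$ be the least integer with $(3/4)^PF<1/2$, and set
\begin{equation}\label{eq:params}
\eta=\frac1{2P},\qquad b=\lceil\sqrt F\rceil,\qquad \kappa=\frac{6b}{\eta},\qquad k=8L^2\kappa=O(\sqrt F\log^3 n).
\end{equation}
Given a partition of $V$ into \emph{clusters}, define the number of exceptions of $S\subseteq V$ by
\[
\exc(S)=\sum_{\text{clusters }C}\min\bigl(|C\cap S|,\,|C\setminus S|\bigr).
\]
For $v\notin C$, let $d(v,C)$ be the number of edges of $U$ from $v$ to $C$. A \emph{survey} of $U$ consists of a set $B\subseteq U$, a partition into clusters of size at most $b$, and all the numbers $d(v,C)$, such that
\begin{equation}\label{eq:exc}
\exc(S)\le B(S)/\kappa\qquad\text{for all }S\subseteq V.
\end{equation}
An edge set $U'$ \emph{matches} the survey if $B\subseteq U'$ and, for every cluster $C$ and $v\notin C$, it has exactly $d(v,C)$ edges from $v$ to $C$.

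\begin{algorithm}[h]
\caption{Minimum Cut via Representatives}\label{alg:main}
\begin{algorithmic}[1]
\Require Costs $a\in\Z^V$ and an integer $F$ with $n\le F\le n^2$.
\Ensure A partition into clusters, the value of $g$ on each union of clusters, and a set $K\subseteq E$.
\State Set the parameters as in \eqref{eq:params}. Initialize $K=\emptyset$, $c=0$, and $\Delta=F$.
\For{$i=1,\ldots,P$}
\State Compute a survey of $U=E\setminus K$. \Comment{Lemma~\ref{lem:survey}}
\State\label{line:rep} Choose $U'$ matching the survey and $\lambda\in\Z$, with $\lambda$ as large as possible, such that for all $S$,
\begin{equation}\label{eq:rep}
a(S)+K(S)+U'(S)\ge\lambda\qquad\text{and}\qquad a(S)+K(S)+c\,U'(S)\ge\lambda-\Delta.
\end{equation}
\State Compute a labeling $y$ for $U'$. \Comment{Lemma~\ref{lem:labels}; no queries}
\State For each $v$, let $h_v$ be the lower median of $y$ on the cluster of $v$. Let $Y=\{v:y_v\ne h_v\}$.
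\State\label{line:learn} Learn $R=\{uv\in U: y_u\ne y_v\text{ or }u\in Y\text{ or }v\in Y\}$.
\State Update $K\gets K\cup R$, \ $c\gets c+\eta$, \ $\Delta\gets3\Delta/4$.
\EndFor
\State Compute one more survey of $U=E\setminus K$.
\State\Return its clusters, the values of $g$ on unions of clusters, and $K$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:known}
Algorithm~\ref{alg:main} makes $O(\sqrt F\log^7 n)$ products in $O(\log^2 n)$ rounds. With probability at least $1-e^{-\sqrt n}/n$, both of the following hold.
\begin{enumerate}
\item The returned values of $g$ are correct.
\item If $\OPT\le a_{\min}+F$, then every minimizer of $g$ is a union of the returned clusters, and all edges crossing it lie in $K$.
\end{enumerate}
\end{theorem}

We prove the theorem after four lemmas. The first shows how to compute a survey.

\begin{lemma}[Survey]\label{lem:survey}
A survey can be computed with $O(k\log^3 n)$ products in two rounds, with failure probability at most $2nLe^{-k/4}$.
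\end{lemma}
\begin{proof}
Obtain $B$ from Claim~\ref{clm:sample}, and call a vertex \emph{active} if it has at least $k$ edges in $B$. Each inactive vertex $w$ becomes a singleton cluster. Such clusters contribute nothing to $\exc$, and the numbers $d(v,\{w\})$ can be read from $B$. We cluster the active vertices in stages, without further queries. Let $\theta=k/(8L)$.

\emph{One stage.} Let $Z$ be the set of active vertices not yet clustered, and start from the partition $\{V\}$. While some part can be split into $Q_1,Q_2$ with fewer than $\theta\min(|Q_1\cap Z|,|Q_2\cap Z|)$ edges of $B$ between them, split it. Charge $\theta$ to each vertex of $Z$ on the side with fewer such vertices. A vertex is charged at most $L$ times, since each charge at least halves the number of vertices of $Z$ in its part. So at most $\theta L|Z|=k|Z|/8$ edges of $B$ join different parts.

It follows that at most $|Z|/2$ vertices of $Z$ have more than $k/2$ edges of $B$ leaving their part. Every other vertex of $Z$ lies in a part with more than $k/2$ vertices, because the graph is simple. There are at most $2n/k$ such parts $Q$. For each of them, make $Q\cap Z$ a cluster if it is nonempty. As no part can be split further, every $S$ satisfies
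\[
\sum_Q\min\bigl(|(Q\cap Z)\cap S|,\,|(Q\cap Z)\setminus S|\bigr)\le B(S)/\theta .
\]

\emph{All stages.} Each stage at least halves $Z$, so there are at most $L$ stages. They create at most $2nL/k$ clusters, and $\exc(S)\le L\cdot B(S)/\theta=B(S)/\kappa$. Finally, split each cluster into as few pieces of size at most $b$ as possible. Splitting cannot increase $\exc(S)$. It leaves at most $2nL/k+n/b\le2b$ clusters of active vertices, and one product on each gives the remaining numbers $d(v,C)$.
\end{proof}

Next we compare $U$ with any $U'$ that matches the survey. For a pair of distinct vertices, let
\[
D_{uv}=\one[uv\in U]-\one[uv\in U'],\qquad \partial_S(u,v)=\one[\text{exactly one of }u,v\text{ is in }S].
\]

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $U'$ match the survey and let $S\subseteq V$. Let $X$ be the union, over all clusters $C$, of a smaller one of $C\cap S$ and $C\setminus S$, so that $|X|=\exc(S)$. Then:
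\begin{enumerate}
\item[(a)] For a cluster $C$ and $u\notin C$, \ $\bigl|\sum_{v\in C}D_{uv}\partial_S(u,v)\bigr|\le|X\cap C|$.
\item[(b)] For clusters $C\ne C'$, \ $\bigl|\sum_{u\in C,v\in C'}D_{uv}\partial_S(u,v)\bigr|\le2|X\cap C|\,|X\cap C'|$.
\item[(c)] At most $b|X|$ pairs lie within a cluster and cross $S$.
\end{enumerate}
Consequently, $|U(S)-U'(S)|\le|X|^2+b|X|$.
\end{lemma}
\begin{proof}
Since $U'$ matches the survey, $\sum_{v\in C}D_{uv}=0$ whenever $u\notin C$. The function $v\mapsto\partial_S(u,v)$ is constant on $C\setminus X$. Subtracting this constant leaves the sum in (a) unchanged and removes all terms with $v\notin X$. This proves (a).

For (b), let $\sigma$ be the indicator of $S$, so that $\partial_S(u,v)=\sigma_u+\sigma_v-2\sigma_u\sigma_v$. Let $\sigma_C$ be the value of $\sigma$ on $C\setminus X$. The block of $D$ on $C\times C'$ has zero row and column sums, so terms that depend on only one of $u,v$ cancel. The sum in (b) thus equals
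\[
-2\sum_{u\in C,\,v\in C'}D_{uv}(\sigma_u-\sigma_C)(\sigma_v-\sigma_{C'}),
\]
and only terms with $u,v\in X$ are nonzero.

For (c), each such pair has an endpoint in $X$, and clusters have size at most $b$. The final bound follows from (c) and from (b), whose right side sums to at most $|X|^2$ over unordered pairs of clusters.
\end{proof}

The third lemma concerns only the representative. We prove it directly from the dual objective, so no flow has to be introduced.

\begin{lemma}[Labeling]\label{lem:labels}
Suppose $U'$ and $\lambda$ satisfy \eqref{eq:rep}, where $c\ge0$ is a multiple of $\eta$ and $c'=c+\eta\le1/2$. Then there is a labeling $y\in\Z^V$ such that
\begin{align}
U'(T_j)&\le\Delta/\eta&&\text{for all }j\in\Z,\label{eq:thin}\\
a(S)+K(S)+c'\,U'(S)+(1-c')\,U'_y(S)&\ge\lambda&&\text{for all }S\subseteq V.\label{eq:enough}
\end{align}
\end{lemma}
\begin{proof}
Let $\rho(0)=0$ and $\rho(d)=c'+d-1$ for integers $d\ge1$. For an integer $\ell\ge0$ and $y\in\{0,\ldots,\ell\}^V$, define
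\[
\Phi(y,\ell)=\sum_va_vy_v-\lambda\ell+\sum_{uv\in K}|y_u-y_v|+\sum_{uv\in U'}\rho(|y_u-y_v|).
\]
A pair $uv$ crosses exactly $|y_u-y_v|$ of the sets $T_1,\ldots,T_\ell$. By the first inequality in \eqref{eq:rep},
\[
\Phi(y,\ell)=\sum_{j=1}^\ell\bigl[a(T_j)+K(T_j)+U'(T_j)-\lambda\bigr]-(1-c')|U'_y|\ \ge\ -|U'|.
\]
Also, $\Phi$ takes values in $\eta\Z$. Starting from $(0,0)$, we can therefore reach in finitely many steps a pair $(y,\ell)$ at which neither of the following two moves decreases $\Phi$.

\emph{Raising a set.} Replace $(y,\ell)$ by $(y+\one_S,\ell+1)$. Only edges crossing $S$ change their cost, and each cost increases by at most $1$. An edge of $U'$ whose endpoints had equal labels increases by only $c'$. So the change in $\Phi$ is at most the left side of \eqref{eq:enough} minus $\lambda$. The change is nonnegative, which proves \eqref{eq:enough}.

\emph{Removing a level.} For $1\le j\le\ell$, replace $(y,\ell)$ by $(y-\one_{T_j},\ell-1)$. The label difference of each edge crossing $T_j$ drops by exactly one. Its cost drops by $1$ for an edge of $K$, and by at least $c'$ for an edge of $U'$. Since $\Phi$ does not decrease,
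\[
a(T_j)+K(T_j)+c'\,U'(T_j)\le\lambda.
\]
Subtracting the second inequality in \eqref{eq:rep} gives $\eta\,U'(T_j)\le\Delta$. For all other $j$, the set $T_j$ is $V$ or $\emptyset$, and \eqref{eq:thin} is trivial.
\end{proof}

We now show that the progress predicted by the representative carries over to $G$. Let
\[
\tau=\min(\OPT,\ a_{\min}+F).
\]
The algorithm does not know $\tau$. The invariant we maintain is
\begin{equation}\label{eq:inv}
a(S)+K(S)+c\,U(S)\ge\tau-\Delta\qquad\text{for all }S\subseteq V.
\end{equation}

\begin{lemma}[One Phase]\label{lem:phase}
Suppose \eqref{eq:inv} holds at the start of an iteration of Algorithm~\ref{alg:main}, and that the survey in that iteration succeeds. Then Line~\ref{line:learn} can be carried out with $O(b\log^4 n)$ products in $O(\log n)$ rounds, and \eqref{eq:inv} holds at the end of the iteration.
\end{lemma}
\begin{proof}
The pair $(U,\tau)$ is feasible in Line~\ref{line:rep}, because $\tau\le\OPT$ and \eqref{eq:inv} holds. Taking $S=\emptyset$ in \eqref{eq:rep} shows that every feasible $\lambda$ is at most $0$. So the choice in Line~\ref{line:rep} exists, and $\lambda\ge\tau$. Put
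\[
c'=c+\eta,\qquad M=\frac\Delta\eta,\qquad x=\frac M\kappa=\frac{\Delta}{6b}.
\]
Since $\Delta\le F\le b^2$, we have
\begin{equation}\label{eq:error}
x\le\frac b6\qquad\text{and}\qquad 3x^2+2bx\le\frac\Delta{12}+\frac\Delta3\le\frac\Delta2.
\end{equation}
Both $U$ and $U'$ contain $B$. By \eqref{eq:exc}, we therefore have $\exc(S)\le x$ whenever $U(S)\le M$ or $U'(S)\le M$. By \eqref{eq:thin}, this includes every level set $T_j$.

\paragraph{Few Displaced Vertices per Layer.}
We claim that for every $j$,
\begin{equation}\label{eq:displaced}
|\{v\in Y:y_v=j\}|\le2x\qquad\text{and}\qquad|\{v\in Y:h_v=j\}|\le2x.
\end{equation}
Let $I_j$ be the set of vertices $v$ for which exactly one of $y_v,h_v$ is at least $j$. If a cluster $C$ has median below $j$, then $I_j\cap C=C\cap T_j$. Otherwise $I_j\cap C=C\setminus T_j$. In both cases this set contains at most half of $C$, by the definition of a median. Hence $|I_j|=\exc(T_j)\le x$. If $y_v\ne h_v$ and one of the two equals $j$, then $v\in I_j\cup I_{j+1}$. This proves \eqref{eq:displaced}.

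\paragraph{Learning the Edges.}
By Lemma~\ref{lem:cancel}, \eqref{eq:thin}, and \eqref{eq:error}, every level set satisfies $U(T_j)\le M+x^2+bx\le2M$. Claim~\ref{clm:layers}, with $q=\lceil\sqrt{2M}\rceil=O(b\sqrt{\log n})$, learns $U_y$ with $O(b\log^4 n)$ products in $O(\log n)$ rounds.

Now treat $U_y$ as known. All remaining unknown edges join vertices with equal labels. By \eqref{eq:displaced}, each vertex has at most $2x\le b$ such edges to $Y$. For each half $W$, apply Fact~\ref{fact:sparse} to $V\setminus W$ and $Y\cap W$ with $d=b$. This takes $O(b\log^2 n)$ products and finds every remaining edge with an endpoint in $Y$. We have now learned $R$.

\paragraph{Transfer to the True Graph.}
Let $S$ satisfy $U(S)\le M$. We claim that
\begin{equation}\label{eq:transfer}
2R(S)\ge U'_y(S)-\Delta/2.
\end{equation}
Give each pair of distinct vertices the weight
\[
\omega(u,v)=\begin{cases}1&\text{if }h_u\ne h_v,\\ \one[u\in Y]+\one[v\in Y]&\text{if }h_u=h_v.\end{cases}
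\]
If $y_u\ne y_v$, then either $h_u\ne h_v$ or one of $u,v$ is in $Y$, so $\omega(u,v)\ge1$. Conversely, if $\omega(u,v)>0$, then either one of $u,v$ is in $Y$ or $y_u=h_u\ne h_v=y_v$. Since $\omega\le2$, it follows that
\[
2R(S)\ge\sum_{uv\in U}\omega(u,v)\partial_S(u,v)\qquad\text{and}\qquad\sum_{uv\in U'}\omega(u,v)\partial_S(u,v)\ge U'_y(S).
\]
The two sums differ by $\sum_{\{u,v\}}D_{uv}\,\omega(u,v)\,\partial_S(u,v)$. Take $X$ as in Lemma~\ref{lem:cancel}, so that $|X|\le x$. We bound the absolute contribution of three kinds of pairs.
\begin{itemize}
\item Pairs in clusters with different medians have weight $1$. By (b), they contribute at most $x^2$.
\item Pairs in distinct clusters with equal medians contribute
\[
\sum_{u\in Y}\ \sum_{\substack{C\not\ni u\\ C\text{ has median }h_u}}\ \sum_{v\in C}D_{uv}\partial_S(u,v).
\]
By (a) and \eqref{eq:displaced}, the absolute value is at most $\sum_j|\{u\in Y:h_u=j\}|\cdot|\{v\in X:h_v=j\}|\le2x^2$.
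\item Pairs within a cluster have weight at most $2$. By (c), they contribute at most $2bx$.
\end{itemize}
The total is at most $3x^2+2bx\le\Delta/2$, which proves \eqref{eq:transfer}.

\paragraph{Progress.}
Let $\Gamma(S)=a(S)+K(S)+c'\,U(S)$, where $K$ and $U$ are taken before the update. After the update, the left side of \eqref{eq:inv} equals $\Gamma(S)+(1-c')R(S)$. We must show that this is at least $\tau-3\Delta/4$. By \eqref{eq:inv} before the update,
\begin{equation}\label{eq:old}
\Gamma(S)\ge\tau-\Delta+\eta\,U(S).
\end{equation}
If $U(S)>M$, this already exceeds $\tau$. Otherwise, Lemma~\ref{lem:cancel} and \eqref{eq:error} give $U(S)\ge U'(S)-\Delta/2$. Combining this with \eqref{eq:transfer} and \eqref{eq:enough},
\begin{align*}
\Gamma(S)+2(1-c')R(S)&\ge a(S)+K(S)+c'\Bigl(U'(S)-\frac\Delta2\Bigr)+(1-c')\Bigl(U'_y(S)-\frac\Delta2\Bigr)\\
&\ge\lambda-\frac\Delta2\ \ge\ \tau-\frac\Delta2.
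\end{align*}
Averaging this with $\Gamma(S)\ge\tau-\Delta$, which follows from \eqref{eq:old}, gives $\Gamma(S)+(1-c')R(S)\ge\tau-3\Delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Since $k\ge96L^2P\sqrt n$, the probability that any of the $P+1$ surveys fails is at most $2nL(P+1)e^{-k/4}\le e^{-\sqrt n}/n$. Assume that all succeed.

\paragraph{Correctness.}
If $S$ is a union of clusters of the last survey, then $U(S)=\sum_{C\subseteq S}\sum_{v\notin S}d(v,C)$. So $g(S)=a(S)+K(S)+U(S)$ is known exactly, which proves the first claim.

Initially \eqref{eq:inv} reads $a(S)\ge\tau-F$, which holds because $\tau\le a_{\min}+F$. By Lemma~\ref{lem:phase}, it also holds at the end, when $c=1/2$ and $\Delta<1/2$. Suppose $\OPT\le a_{\min}+F$, so that $\tau=\OPT$. Any minimizer $S$ then satisfies
\[
\OPT-\tfrac12U(S)=a(S)+K(S)+\tfrac12U(S)>\OPT-\tfrac12.
\]
Hence $U(S)=0$, and all edges crossing $S$ lie in $K$. The last survey has $B\subseteq U$, so \eqref{eq:exc} gives $\exc(S)=0$. That is, $S$ is a union of clusters.

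\paragraph{Query Complexity.}
Each of the $O(\log n)$ surveys uses $O(k\log^3 n)=O(\sqrt F\log^6 n)$ products, which dominates the cost of Line~\ref{line:learn}. Each iteration takes $O(\log n)$ rounds. If a failed survey makes some step undefined or exceeds these budgets, we stop.
\end{proof}

\subsection{Application to \texorpdfstring{\st{}}{s-t} Cuts}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $a_s=-n$, $a_t=n$, and $a_v=0$ for all other $v$. Moving one vertex changes $E(S)$ by at most $n-1$, so every minimizer of $g$ contains $s$ and omits $t$. On such sets, $g(S)=a_{\min}+E(S)$. The minimizers are therefore exactly the minimum \st{} cuts. Their size is at most the degree of $s$, so we may take $F=n$ in Theorem~\ref{thm:known}. The minimum cuts are the unions of clusters with the smallest value of $g$, and their edges can be read from $K$.
\end{proof}

\section{Terminal Sets and Vertex Costs}\label{sec:general}
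For general costs we have no good bound on $f=\OPT-a_{\min}$ in advance. We can guess one, because Algorithm~\ref{alg:main} reports exact values even when the guess is too small.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run Algorithm~\ref{alg:main} with $F=n,2n,4n,\ldots$, and stop at the first run in which some union of clusters has $g(S)\le a_{\min}+F$. The set $\{v:a_v<0\}$ shows that $f\le n^2/4$. So we need at most $L\le n$ runs, all with $F\le n^2$. With probability at least $1-e^{-\sqrt n}$, the conclusions of Theorem~\ref{thm:known} hold in all of them.

When we stop, the first conclusion certifies that $f\le F$. The second then shows that we have found all minimizers and their edges. It also shows that we stop as soon as $F\ge f$. The costs grow geometrically, for a total of $O(\sqrt{n+f}\log^7 n)$ products. Fact~\ref{fact:quantum} gives the quantum bound.

To separate two disjoint vertex sets, assign cost $-n$ to each vertex of the first, $n$ to each vertex of the second, and $0$ to the rest. As in the proof of Theorem~\ref{thm:main}, the minimizers are the minimum cuts between the sets, and $f$ is their size.
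\end{proof}

\section{Lower Bound}\label{sec:lower}
We hide $\Omega(n)$ bits in the edges among $O(\sqrt n)$ vertices. Either output in Theorem~\ref{thm:lower} reveals all of these bits, while one query interacts with only $\tilde O(\sqrt n)$ of them. The quantum part is a standard dimension argument \cite{FGGS99}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=\Theta(\sqrt n)$ be the largest integer with $2+4N(N+2)\le n$. Take disjoint sets $A,W$ of $2N$ vertices each. For $\mathbf M\in\{0,1\}^{N\times N}$, let $H$ be the bipartite graph between $A$ and $W$ with biadjacency matrix
\[
\begin{pmatrix}\mathbf M&\mathbf J-\mathbf M\\ \mathbf J-\mathbf M&\mathbf M\end{pmatrix},
\]
where $\mathbf J$ is the all-ones matrix. It is $N$-regular and has $2N^2$ edges. Fix $r\in\{N,N+1\}$. Join each vertex of $A$ to $s$, and each vertex of $W$ to $t$, by $r$ paths of length two with new middle vertices. Pad the graph with isolated vertices.

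\paragraph{The Output Determines $\mathbf M$.}
Fix the sides of the vertices in $A\cup W$ and place the middle vertices optimally. The resulting \st{} cut $S$ has size
\[
r|A\setminus S|+r|W\cap S|+H(S)=2N^2+2e+(r-N)\bigl(|A\setminus S|+|W\cap S|\bigr),
\]
where $e$ is the number of edges between $A\setminus S$ and $W\cap S$. To check this, use regularity to write $N|A\setminus S|+N|W\cap S|+H(S)$ as a sum over the edges of $H$. An edge contributes $3$ if it is counted by $e$, and $1$ otherwise.

If $r=N+1$, the edges of every minimum cut are exactly $H$. If $r=N$, then $u\in A$ and $w\in W$ are adjacent if and only if no minimum cut contains $w$ but not $u$. So, for the appropriate $r$, either output determines $\mathbf M$.

\paragraph{Matvec Queries.}
Let $\mathbf M$ be uniformly random, and fix the algorithm's random bits so that it still succeeds with probability at least $2/3$. Each answer is a known vector plus the contribution of $H$, which consists of $4N$ integers between $0$ and $N$. An algorithm with $T$ queries thus has at most $(N+1)^{4NT}$ transcripts. This must be at least $\frac23 2^{N^2}$, so $T=\Omega(N/\log N)$.

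\paragraph{Quantum Cut Queries.}
The answer to a cut query $S$ is a known number plus $H(S)$, and $H(S)$ depends only on $S\cap(A\cup W)$. Split the oracle according to this intersection and the value of $H(S)$. This writes it as a linear combination of $m=2^{4N}(2N^2+1)$ operators that do not depend on $\mathbf M$.

Deferring measurements, the state $\psi_{\mathbf M}$ after $T$ queries therefore lies in a fixed subspace of dimension at most $m^T$. Let $\Pi$ be the projection onto this subspace, and let $\Lambda_{\mathbf M}$ be the measurement operator for the outputs that identify $\mathbf M$. Then
\[
\tfrac23\,2^{N^2}\le\sum_{\mathbf M}\langle\psi_{\mathbf M},\Lambda_{\mathbf M}\psi_{\mathbf M}\rangle\le\sum_{\mathbf M}\operatorname{tr}(\Lambda_{\mathbf M}\Pi)\le m^T.
\]
Hence $T=\Omega(N)$.
\end{proof}

\paragraph{Application to Terminal Sets.}
Use $A$ and $W$ themselves as terminal sets and omit the paths. The minimum cut then has $f=2N^2$ edges, where $N$ can be any integer up to $n/4$, and listing them reveals $\mathbf M$. The same counting shows that Theorem~\ref{thm:general} is optimal up to logarithmic factors for $n\le f\le n^2/8$.

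\section{Open Problems}
The main question we leave open is the complexity of computing the value alone. Counting cannot give a polynomial lower bound for so short an output, and the answer may differ between matvecs and quantum cut queries. The analogous lower bound for global minimum cut with quantum cut queries was conjectured in \cite{AEG22}.

Our algorithm certifies the minimum cut without constructing a maximum flow. We do not know whether a flow can be listed with a sublinear number of queries. We also ask whether $\tilde O(\sqrt n)$ matvecs suffice to compute the minimum cut values of all pairs at once, and whether a similar bound holds for directed graphs. Finally, we have not tried to reduce the logarithmic factors or the running time.

\begin{thebibliography}{SWYZ19}
\bibitem[AAC+25]{AAC25} N.~Amsel, P.~Avi, T.~Chen, F.~Duman Keles, C.~Hegde, C.~Musco, C.~Musco, and D.~Persson. Query efficient structured matrix learning. arXiv preprint, 2025.
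\bibitem[AAL21]{AAL21} S.~Apers, A.~Auza, and T.~Lee. A sublinear query quantum algorithm for $s$-$t$ minimum cut on dense simple graphs. arXiv:2110.15587, 2021.
\bibitem[AEG+22]{AEG22} S.~Apers, Y.~Efron, P.~Gawrychowski, T.~Lee, S.~Mukhopadhyay, and D.~Nanongkai. Cut query algorithms with star contraction. In \emph{FOCS}, 2022.
\bibitem[AKT22]{AKT22} A.~Abboud, R.~Krauthgamer, and O.~Trabelsi. Friendly cut sparsifiers and faster Gomory--Hu trees. In \emph{SODA}, 2022.
\bibitem[AL21]{AL21} A.~Auza and T.~Lee. On the query complexity of connectivity with global queries. arXiv:2109.02115, 2021.
\bibitem[ASW25]{ASW25} A.~Anand, T.~Saranurak, and Y.~Wang. Deterministic edge connectivity and max flow using subquadratic cut queries. In \emph{SODA}, 2025.
\bibitem[BMN+11]{BMN11} F.~Becker, M.~Matamala, N.~Nisse, I.~Rapaport, K.~Suchan, and I.~Todinca. Adding a referee to an interconnection network: What can(not) be computed in one round. In \emph{IPDPS}, 2011.
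\bibitem[CKS05]{CKS05} C.~Chekuri, S.~Khanna, and F.~B.~Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{STOC}, 2005.
\bibitem[Det26]{Det26} Deterministic maximum $s$-$t$ flow using $\tilde O(n^{3/2})$ cut queries. arXiv:2612.33517, 2026.
\bibitem[FGGS99]{FGGS99} E.~Farhi, J.~Goldstone, S.~Gutmann, and M.~Sipser. Bound on the number of functions that can be distinguished with $k$ quantum queries. \emph{Physical Review A}, 60(6), 1999.
\bibitem[GR98]{GR98} A.~V.~Goldberg and S.~Rao. Beyond the flow decomposition barrier. \emph{Journal of the ACM}, 45(5), 1998.
\bibitem[Har08]{Har08} N.~J.~A.~Harvey. \emph{Matchings, Matroids and Submodular Functions}. PhD thesis, MIT, 2008.
\bibitem[JNS25]{JNS25} Y.~Jiang, D.~Nanongkai, and P.~Sawettamalya. Minimum $s$--$t$ cuts with fewer cut queries. arXiv:2510.18274, 2025.
\bibitem[KK25]{KK25} Y.~Kenneth-Mordoch and R.~Krauthgamer. Faster all-pairs minimum cut: Bypassing exact max-flow. arXiv:2511.10036, 2025.
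\bibitem[KL98]{KL98} D.~R.~Karger and M.~S.~Levine. Finding maximum flows in undirected graphs seems easier than bipartite matching. In \emph{STOC}, 1998.
\bibitem[KT19]{KT19} K.~Kawarabayashi and M.~Thorup. Deterministic edge connectivity in near-linear time. \emph{Journal of the ACM}, 66(1), 2019.
\bibitem[Lee26]{Lee26} T.~Lee. Finding and certifying weighted minimum cuts with cut queries. arXiv:2611.03107, 2026.
\bibitem[LSZ21]{LSZ21} T.~Lee, M.~Santha, and S.~Zhang. Quantum algorithms for graph problems with cut queries. In \emph{SODA}, 2021.
\bibitem[MR26]{MR26} C.~Musco and I.~Ramesh. Nearly instance optimal sparse matrix approximation from matrix-vector products. arXiv:2606.12179, 2026.
\bibitem[Raz92]{Raz92} A.~A.~Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2), 1992.
\bibitem[RSW18]{RSW18} A.~Rubinstein, T.~Schramm, and S.~M.~Weinberg. Computing exact minimum cuts without knowing the graph. In \emph{ITCS}, 2018.
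\bibitem[SWYZ19]{SWYZ19} X.~Sun, D.~P.~Woodruff, G.~Yang, and J.~Zhang. Querying a matrix through matrix-vector products. In \emph{ICALP}, 2019.
\end{thebibliography}

\appendix
\section{Quantum and Classical Cut Queries}\label{app:cut}
For completeness, we prove the two known facts behind the quantum speedup. A quantum cut query is the unitary $|S,z\rangle\mapsto|S,\,z+E(S)\bmod n^2\rangle$. Its inverse also costs one query, since we can negate $z$ before and after.

\subsection{Simulating Products}
Corollary~\ref{cor:quantum} follows from Theorem~\ref{thm:main} and the next fact, because Algorithm~\ref{alg:main} uses only products.

\begin{fact}[\cite{LSZ21,AL21}]\label{fact:quantum}
A product can be simulated without error by $O(\log n)$ quantum cut queries.
\end{fact}
\begin{proof}
Fix $W$, and for $v\notin W$ let $d_v<n$ be the number of neighbors of $v$ in $W$. For $S\subseteq V\setminus W$,
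\[
\sum_{v\in S}d_v=\tfrac12\bigl(E(S)+E(W)-E(S\cup W)\bigr).
\]
Let $Q=2^L$. Splitting $z\in\Z_Q^{V\setminus W}$ into its $L$ binary digits, we can compute $\langle z,d\rangle\bmod Q$ with $3L$ cut queries. Do this on a uniform superposition over $z$, apply the phase $e^{2\pi i\langle z,d\rangle/Q}$, and uncompute. The inverse Fourier transform over $\Z_Q^{V\setminus W}$ then returns $d$.
\end{proof}

\subsection{Lower Bound for Classical Cut Queries}
\begin{fact}\label{fact:classical}
Computing the minimum \st{} cut value with probability $2/3$ requires $\Omega(n/\log n)$ classical cut queries.
\end{fact}
\begin{proof}
We use the usual reduction from communication complexity \cite{Har08}. Alice and Bob hold subsets $S_A$ and $S_B$ of $V\setminus\{s,t\}$. Alice joins $s$ to $S_A$, and Bob joins $t$ to $S_B$. The minimum \st{} cut has size $|S_A\cap S_B|$, and the players can answer a cut query by exchanging $O(\log n)$ bits. Deciding whether the two sets are disjoint requires $\Omega(n)$ bits of randomized communication \cite{Raz92}.
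\end{proof}

\end{document}
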